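\documentclass[12pt]{amsart}

\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\numberwithin{subsection}{section}

\begin{document}

\title[Fluctuations of the nodal count: trivalent graphs]{Fluctuations
  of the nodal count and of the magnetic Morse index on large
  trivalent quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  On a quantum graph with $\beta$ independent cycles, the nodal
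  surplus of an eigenfunction is the Morse index of its eigenvalue
  under magnetic perturbation.  Alon, Band and Berkolaiko conjectured
  that the variance of this number over the spectrum is of order
  $\beta$.  We prove the lower bound, up to a factor $\log^2\beta$,
  for every simple trivalent graph with rationally independent edge
  lengths.  More precisely, we show that any set of
  $o(\sqrt\beta/\log\beta)$ values of the surplus accounts for a
  vanishing proportion of the spectrum.
\end{abstract}

\maketitle

\section{Introduction}

The $n$-th eigenfunction of a Sturm--Liouville operator on an interval
has $n-1$ zeros.  On a metric graph with $\beta$ independent cycles, a
generic eigenfunction has between $0$ and $\beta$ additional zeros,
and their number is called the \emph{nodal surplus}.  Berkolaiko and
Weyand \cite{BW} identified the surplus with the Morse index of the
eigenvalue, viewed as a function of the $\beta$ magnetic fluxes.
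Background on quantum graphs can be found in \cite{BK}.

The magnetic theorem made it possible to study the surplus
statistically \cite{Band,ABB1}.  When the edge lengths are rationally
independent, every value of the surplus occurs in the spectrum with a
well-defined frequency, and the mean is $\beta/2$.  The next question
is the size of the fluctuations.  Following Gnutzmann, Smilansky and
Weber \cite{GSW}, Alon, Band and Berkolaiko
\cite[Conjecture~3.1]{ABB2} conjectured that they are universal (see
also the recent survey \cite{BGn}).  One part of their conjecture
concerns the shape of the limiting law.  The other states that
\begin{equation}\label{eq:conj}
  \beta/C\le \Var(\sigma)\le C\beta
\end{equation}
for all graphs with large $\beta$, where $\sigma$ is the surplus.

The estimate \eqref{eq:conj} was established in \cite{ABB1} for graphs
with disjoint cycles, using symmetries provided by bridges.  It was
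established in \cite{ABB2} for stowers and mandarins, whose
eigenfunctions are explicit.  For results on discrete graphs, see
\cite{AG,AMU}.  Neither method applies to a trivalent expander or to a
honeycomb lattice on a torus, and we know of no earlier proof that the
variance is even unbounded on such graphs.  Large fluctuations are not
automatic.  On the mandarin with three edges the surplus equals $1$
for all generic $n>1$ \cite{BBW}.  For a Gaussian symmetric
$\beta\times\beta$ matrix, the first model one might try for the
magnetic Hessian, the Morse index has variance of order only
$\log\beta$ \cite{CGG}.

Our aim is to prove the lower bound in \eqref{eq:conj}, up to
logarithms, for \emph{all} simple trivalent graphs.  We do not assume
anything about girth or expansion, about the ratios of the edge
lengths, or about localization of the eigenfunctions.  We also show
that the fluctuations are present in almost all eigenfunctions.  The
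result falls short of the full conjecture: it loses a factor
$\log^2\beta$, it is restricted to degree three, and it says nothing
about the upper bound or the limiting law.

Several ideas in the proof are borrowed.  The passage of zeros through
vertices was studied in \cite{BBS}.  Changing the eigenfunction first
and reading off the operator afterwards goes back to Kunz and
Souillard \cite{KS}.  Bounding fluctuations from below by a small
deformation of the measure is the idea behind the Cram\'er--Rao
inequality; see \cite{Cha} for a modern version.
Lemma~\ref{lem:wegner} is an estimate of Wegner type \cite{Weg}, and
the counting in Lemma~\ref{lem:many} was suggested by Foster's
identity for electrical networks.

\section{Main results}

Let $\Gamma$ be a compact connected metric graph with edge set $E$ and
edge lengths $\ell_e$.  We assume throughout that $\Gamma$ is
\emph{simple} (it has no loops or multiple edges) and \emph{trivalent}
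(all degrees equal three).  If its first Betti number is $\beta$, it
has $2\beta-2$ vertices and $3\beta-3$ edges.  We consider the
operator $-d^2/dx^2$ with the standard conditions
\begin{equation}\label{eq:vc}
  f\text{ is continuous at }v,\qquad \sum_{e\ni v}\frac{df}{dx_e}(v)=0,
\end{equation}
where the derivatives are taken into the edges.  We call these
derivatives the \emph{slopes} of $f$ at $v$.

Let $0=k_1^2<k_2^2\le\dots$ be the eigenvalues.  The index $n$ is
\emph{generic} if $k_n^2$ is simple and its eigenfunction is non-zero
at all vertices.  If this eigenfunction has $\phi_n$ zeros, its
surplus is $\sigma_n=\phi_n-(n-1)$.  When the lengths are rationally
independent, the generic indices have density one and the limits
\[
  \PP(\sigma\in I)=\lim_{N\to\infty}\frac1N\,
  \#\{n\le N \text{ generic}:\ \sigma_n\in I\}
\]
define a probability distribution with mean $\beta/2$ \cite{ABB1}.

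\begin{theorem}\label{thm:main}
  For every $\eps>0$ there is a constant $C(\eps)$ with the following
  property.  For every connected simple trivalent graph with
  rationally independent edge lengths, and every finite set
  $I\subset\Z$,
  \begin{equation}\label{eq:main}
    \PP(\sigma\in I)\le \eps+C(\eps)\,|I|\,\frac{\log\beta}{\sqrt\beta}.
  \end{equation}
  In particular, there are absolute constants $c>0$ and $\beta_0$ such
  that
  \begin{equation}\label{eq:var}
    \Var(\sigma)\ge \frac{c\,\beta}{\log^2\beta}
    \qquad\text{whenever }\beta\ge\beta_0 .
  \end{equation}
\end{theorem}

The surplus changes by one when a zero passes through a trivalent
vertex.  In the torus of edge phases this happens on hypersurfaces,
which we call \emph{walls}.  We cross each wall with a vector field
that changes the eigenfunction near two vertices only.  If these
fields oscillate on a scale $\log^{-2}\beta$, their divergences are
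almost orthogonal, and this forces the walls to be spread over many
values of the surplus.  We then show that a typical eigenfunction can
be moved, by a local change, to a positive proportion of all the
walls.

\section{Moving a zero through a vertex}\label{sec:walls}

Constants $c,C>0$ may change from line to line.  They may depend on
the parameters named in the statement being proved, but never on the
graph.

\subsection{The secular manifold}

For $\kappa\in(\R/2\pi\Z)^E$, a \emph{solution at $\kappa$} is a
solution of $-f''=f$ and \eqref{eq:vc} on a graph with positive
lengths congruent to $\kappa_e$.  The values and slopes at the
vertices do not depend on the choice of these lengths.  For real
solutions $f,g$, the quantity $\langle f,g\rangle_e=fg+f'g'$ is
constant on the edge $e$.  We call $A_e=\langle f,f\rangle_e^{1/2}$
the \emph{amplitude} of $f$ on $e$.

Let $\Sigma$ be the set of $\kappa$ admitting a non-zero solution.  A
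point of $\Sigma$ is \emph{regular} if the solution is unique up to a
factor.  It is \emph{generic} if, in addition, the solution is
non-zero at all vertices.  We use the following facts, which originate
in \cite{BG,BWi,CdV,Band}; see \cite[Section~3 and Appendix~A]{ABB1}.
\begin{enumerate}
\item At a generic point, the surplus $\sigma(\kappa)$ of the solution
  does not depend on the choice of lengths congruent to $\kappa$.
\item The regular points form an analytic hypersurface with normal
  $(A_e^2)_{e\in E}$.
\item For an edge $s$, choose the phases $\kappa_e$, $e\ne s$,
  independently and uniformly.  Almost surely exactly two values of
  $\kappa_s$ give a point of $\Sigma$.  Both points are generic, since
  $\Gamma$ has no loops.  Choosing one of them at random defines a
  probability measure $\mu_s$.  By (2), $d\mu_s=(A_s^2/A_e^2)\,d\mu_e$.
\item For rationally independent lengths,
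  $\PP(\sigma\in I)=\sum_s\ell_s\,\mu_s(\sigma\in I)\big/\sum_s\ell_s$.
\end{enumerate}
It is therefore enough to prove \eqref{eq:main} for each $\mu_s$.
From now on we fix $s$, write $\mu=\mu_s$, and denote the expectation
by $\E$.  Let $\Omega$ be the set of regular points with $A_s\neq0$.
The phases $\kappa_e$, $e\neq s$, are local coordinates on $\Omega$,
in which $\mu$ has constant density.  Derivatives $\partial_e$ and
divergences refer to these coordinates.

\subsection{Reduced scattering matrices}

A \emph{half-edge} is a pair $h=(v,e)$ with $v\in e$, and $\bar h$ is
the other half of $e$.  A solution with slope $p_h$ along $h$ is
encoded by the vector $a=(a_h)$, where $a_h=f(v)+ip_h$.  Let $S$ be
the block-diagonal matrix with the block $(\frac23-\delta_{hh'})$ at
every vertex.  Let $J$ exchange $h$ and $\bar h$, and let $Z$ be the
matrix with the block $z_eJ$ on every edge, where $z_e=e^{i\kappa_e}$.
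Both $S$ and $Z$ are symmetric and unitary.  The solutions correspond
to the kernel of
\[
  M=Z^{-1}-S .
\]
The kernel is spanned by real solutions, for which
$Sa=\bar a=Z^{-1}a$.  In particular,
\begin{equation}\label{eq:phase}
  |a_h|=|a_{\bar h}|=A_e,\qquad \kappa_e=\arg a_h+\arg a_{\bar h}
  \quad\text{if }A_e\ne0 .
\end{equation}

For a set $D$ of edges, $P_D$ denotes the projection on their
half-edges, and $g_D=P_Dg$.  With $O$ the set of the remaining edges,
put
\[
  S_D=S_{DD}+S_{DO}(Z_O^{-1}-S_{OO})^{-1}S_{OD},\qquad M_D=Z_D^{-1}-S_D .
\]
A vector $g$ with $(Mg)_O=0$ is determined by $g_D$, and
$(Mg)_D=M_Dg_D$.  Since $\|Sg\|=\|g\|$, the inverse above exists
unless some non-zero solution vanishes on $D$, and $S_D$ is symmetric
and unitary.  As a function of $z_e$, $e\in O$, the matrix $S_D$ is
rational.  It is a holomorphic contraction in the open unit polydisc,
equal to $S_{DD}$ at the origin.

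\subsection{Edge moves and walls}

By \emph{data} at a vertex we mean a real value $f$ and three real
slopes $p_i$ with $\sum p_i=0$.  Their amplitudes are
$A_i=(f^2+p_i^2)^{1/2}$.

\begin{lemma}\label{lem:vertex}
  \begin{enumerate}
  \item The amplitudes satisfy the strict triangle inequalities if and
    only if $f\ne0$.  Every such triple of amplitudes occurs.
  \item If two non-zero data satisfy $ff'+p_ip_i'=0$ for all $i$, then
    one of them has zero value and the other has zero slopes.
  \item The map $(f,p)\mapsto(A_i^2)$ is a local analytic
    diffeomorphism where $f\ne0$ and $p\ne0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If $f=0$, one amplitude is the sum of the other two.  If $f\ne0$,
  then $A_3<|(f+ip_1)+(f+ip_2)|\le A_1+A_2$.  Given a triangle with
  $A_1\le A_2\le A_3$, the function
  \[
    (A_3^2-A_1^2+p^2)^{1/2}-(A_2^2-A_1^2+p^2)^{1/2}-p
  \]
  is positive at $p=-A_1$ and negative at $p=A_1$.  Its root $p_1$
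  gives data with $f^2=A_1^2-p_1^2$.

  In (2), $ff'\ne0$ would imply $\sum1/p_i=0$.  Together with
  $\sum p_i=0$ this gives $\sum p_i^2=0$, which is absurd.  So we may
  assume $f=0$.  Then two of the $p_i$ are non-zero, hence $p'=0$.
  Part (3) is part (2) applied to the kernel of the differential.
\end{proof}

Fix a half-edge $h=(v,e_0)$, and let $u$ be the other end of $e_0$.
Let $e_1,e_2$ be the other edges at $v$ and $e_3,e_4$ the other edges
at $u$.  We index amplitudes and phases accordingly, and put
\[
  B=B_h=\{e_0,\dots,e_4\},\qquad D=B\cup\{s\}.
\]
We call $h$ \emph{remote} if no edge of $B$ shares a vertex with $s$.
All but a bounded number of half-edges are remote, and we work only
with these.

Let $f$ be a real solution.  Replace its data at $u$ and $v$ by any
data with the same $A_1,\dots,A_4$ and a new common value of $A_0$,
and recompute the five phases $\kappa_B$ from \eqref{eq:phase}.  The
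result is a solution at a new point of $\Sigma$, and it agrees with
$f$ outside $B$.  We call this an \emph{edge move}.

For $\Lambda\ge1$, let $O_h(\Lambda)\subset\Omega$ be the set defined
by three conditions:
\begin{itemize}
\item the numbers $A_1,\dots,A_4$, $|A_3-A_4|$, $A_1+A_2-|A_3-A_4|$
  and $A_3+A_4-A_1-A_2$ are positive and at least
  $(A_1+\dots+A_4)/\Lambda$;
\item for a suitable sign of $f$, its slopes at $v$ satisfy
  $p_0>0>p_1,p_2$;
\item for that sign, $y=f(v)/A_1$ satisfies $|y|<y_0$, where
  $y_0=y_0(\Lambda)$ is small.
\end{itemize}
Normalize $A_1=1$.  Then $p_i=-(A_i^2-y^2)^{1/2}$ for $i=1,2$, and
$A_0=A_1+A_2+O(y^2)$.  By Lemma~\ref{lem:vertex} and compactness, we
can vary $y$ by edge moves.  The data and the phases are then bounded
holomorphic functions of $y$ in a disc whose radius depends only on
$\Lambda$.  This defines a vector field
\[
  \xi_h=\sum_{e\in B}\xi^e\,\partial_e,\qquad \xi_h y=1,
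\]
whose coefficients are analytic functions of the data at $u$ and $v$,
homogeneous of degree zero.

The \emph{wall} is $W_h(\Lambda)=O_h(\Lambda)\cap\{y=0\}$.  We equip
it with the measure $d\nu_h=\delta(y)\,d\mu$.  Along a trajectory of
$\xi_h$ in $\Omega$ the eigenvalue stays simple, so it keeps its
number in the spectrum.  For $y<0$ there is one zero close to $v$, on
$e_0$.  For $y>0$ there are two, on $e_1$ and $e_2$.  No zero passes
through any other vertex.  Thus, on almost every trajectory,
\begin{equation}\label{eq:jump}
  \sigma=\sigma^-\ \text{ for } y<0,\qquad
  \sigma=\sigma^-+1\ \text{ for } y>0 ,
\end{equation}
which defines a function $\sigma^-$ on the wall.

\subsection{The Green's function}

At a point of $\Omega$ let $a$ be a real solution and $q=a_s/\|a_s\|$.
The matrix
\[
  Z_*^{-1}=Z^{-1}(1-2qq^*)=Z^{-1}-2\bar qq^*
\]
is symmetric and unitary.  It differs from $Z^{-1}$ only on $s$, and
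its block on $s$ is unchanged by edge moves.  Put
\[
  G_\eta=(e^\eta Z_*^{-1}-S)^{-1}\quad(\eta\ge0),\qquad G=G_0 .
\]
To see that $G$ exists, suppose $Mg=2\bar qq^*g$.  Multiplying by
$a^T$ gives $q^*g=0$, so $g$ is a multiple of $a$, and hence $g=0$.
From $(M-2\bar qq^*)a=-2\|a_s\|\bar q$ we obtain
\begin{equation}\label{eq:GM}
  G\bar q=-\frac{a}{2\|a_s\|},\qquad GM=1-\frac{aq^*}{\|a_s\|}.
\end{equation}
Differentiating $Ma=0$ gives $M\,da=i\sum_e P_e\bar a\,d\kappa_e$, and
therefore
\begin{equation}\label{eq:deriv}
  \partial_ea=i\,GP_e\bar a \pmod{\C a}.
\end{equation}
We measure the size of $G$ in two ways:
\[
  N_D=\|P_DGP_D\|,\qquad
  \rho_B=\int_0^\infty e^\eta\,\|G_\eta P_B\|_{\rm HS}^2\,d\eta .
\]
Let $W^*_h(\Lambda)$ be the part of $W_h(\Lambda)$ on which
$\rho_B\le\Lambda\log\beta$.  Theorem~\ref{thm:main} will follow from
the next two statements, in which the sums run over remote half-edges.

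\begin{theorem}\label{thm:spread}
  For every $\Lambda$ there is $C$ such that, for every integer $j$,
  \[
    \sum_h\nu_h\big(W_h^*(\Lambda)\cap\{\sigma^-=j\}\big)
    \le C\sqrt\beta\,\log\beta .
  \]
\end{theorem}

\begin{theorem}\label{thm:reach}
  For every $\eps>0$ there are $\Lambda$, $C$ and $\beta_0$ such that,
  for $\beta\ge\beta_0$ and $I\subset\Z$,
  \[
    \mu(\sigma\in I)\le\eps+\frac C\beta\sum_h
    \nu_h\big(W_h^*(\Lambda)\cap\{\dist(\sigma^-,I)\le C\}\big).
  \]
\end{theorem}

\section{Proof of Theorem~\ref{thm:spread}}

We need two preliminary results.

\subsection{Thin sets}

Let $B$ be a set of at most five edges not containing $s$, and let
$D=B\cup\{s\}$.  Fix the phases outside $D$ so that $S_D$ is defined.
The points of $\Sigma$ with these phases form a \emph{slice}.  It is
the real algebraic set $\det(1-Z_DS_D)=0$, and its dimension is at
most $|B|$.

A subset of a slice is \emph{tame} if it is defined by a first-order
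formula of bounded length in $\cos\kappa_e$ and $\sin\kappa_e$,
$e\in D$, with arbitrary real parameters.  By the Tarski--Seidenberg
theorem, a tame set is semialgebraic of bounded complexity.  The
entries of $S_D$ may be used as parameters, and each component of a
solution is a linear function of $a_D$.  Thus algebraic inequalities
for $P_DGP_D$, or for a bounded number of components of $a$, define
tame sets.

\begin{lemma}\label{lem:thin}
  Let $\cA$ be a tame subset of a slice.  Suppose that each point of
  $\cA$ can be joined, in the slice, to a point outside $\cA$ by a
  path along which $\kappa_B$ changes by at most $r$.  Then the
  conditional measure of $\cA$ is at most $Cr$.
\end{lemma}

\begin{proof}
  Each path meets the boundary of $\cA$ in the slice.  The projection
  of this boundary to the torus of $\kappa_B$ is semialgebraic, of
  bounded complexity and of dimension at most $|B|-1$.  For $r\le1$
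  such a set is covered by $Cr^{1-|B|}$ balls of radius $r$
  \cite[Chapter~5]{YC}.  The projection of $\cA$ lies in its
  $r$-neighborhood.
\end{proof}

Using edge moves as the paths, we get
$\mu(O_h(\Lambda)\cap\{|y|\le t\})\le Ct$.  Letting $t\to0$ gives
\begin{equation}\label{eq:total}
  \nu_h(W_h(\Lambda))\le C .
\end{equation}

\subsection{Analyticity}

The function $\rho_B$ is attached to one place on the graph, but it
controls the Green's function between any two places.

\begin{lemma}\label{lem:analytic}
  Let $B=B_h$, $B'=B_{h'}$ and $T\ge1$.  Suppose that
  $\rho_B,\rho_{B'}\le2T$ at a point of $\Omega$.  Vary the phases of
  $B\cup B'$, keeping all other blocks of $Z_*$ fixed.  Then $G$ exists
  in a complex polydisc of radius $c/T$.  The entries of $G$ on
  $B\cup B'$, their complex conjugates, and the functions $\rho_B$ and
  $\rho_{B'}$ extend holomorphically to this polydisc and are bounded
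  there by $CT$.
\end{lemma}

\begin{proof}
  Differentiating in $\eta$, we find
  $G_\eta=\int_\eta^\infty e^{t}\,G_tZ_*^{-1}G_t\,dt$.  Since $G_t$ is
  symmetric, the Cauchy--Schwarz inequality gives
  $\|P_BG_\eta P_{B'}\|\le(\rho_B\rho_{B'})^{1/2}$.  We also have
  $\|G_\eta\|\le(e^\eta-1)^{-1}$.  Hence $e^\eta\|PG_\eta P\|\le CT$
  for all $\eta\ge0$, where $P=P_{B\cup B'}$.

  If $Z_*^{-1}$ changes by $\Delta=P\Delta P$ with $\|\Delta\|\le c/T$,
  then $G_\eta P$ is multiplied on the right by
  $(1+e^\eta\Delta G_\eta P)^{-1}$.  This factor is holomorphic and
  has norm at most $2$.  Conjugates are continued by reflection.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spread}}

Put $T=\Lambda\log\beta$, $m=\lceil2\log\beta\rceil$ and $r=c_0/T$,
with $c_0=c_0(\Lambda)$ small.  Choose a smooth $\chi:\R\to[0,1]$,
equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, such that
\begin{equation}\label{eq:cutoff}
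  |\chi^{(k)}|\le(Cm)^k,\qquad 0\le k\le m+2 .
\end{equation}
This is the Ehrenpreis cutoff, obtained by convolving an indicator
function with $m+2$ bumps of width $c/m$.  Fix a real Schwartz
function $\psi$ with $\psi(0)=1$ whose Fourier transform vanishes on
$[-1,1]$.  Let $\omega=C_0m/r$, where $C_0$ will be chosen large, and
define
\[
  \varphi_h=\chi(\rho_B/T)\,\chi(y/r)\,\psi(\omega y),\qquad
  Y_h=\dv(\varphi_h\xi_h)
\]
on $O_h(\Lambda)$.  Put $Y_h=0$ elsewhere, and $Y=\sum_hY_h$.

By \eqref{eq:deriv}, $\dv\xi_h$ is a linear combination of the entries
of $P_BGP_B$ and their conjugates.  The coefficients are bounded
analytic functions of $\kappa_B$ and of the data at $u$ and $v$.  Apply
Lemma~\ref{lem:analytic} with $h'=h$.  It shows that a trajectory of
$\xi_h$ which meets the support of $\varphi_h$ stays in $\Omega$ for
$|y|\le3r$, and that $|\dv\xi_h|\le CT$ there.  On the union of these
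trajectories,
\[
  d\mu=\mathcal J\,d\nu_h\,dy,\qquad
  \mathcal J=\exp\int_0^y\dv\xi_h\in[C^{-1},C],\qquad
  Y_h=\mathcal J^{-1}\partial_y(\mathcal J\varphi_h).
\]
Integrating along the trajectories and using \eqref{eq:jump}, we get
\[
  -\E\big[1_{\{\sigma>j\}}Y_h\big]
  =\int_{W_h(\Lambda)}1_{\{\sigma^-=j\}}\,\chi(\rho_B/T)\,d\nu_h
  \ge\nu_h\big(W^*_h(\Lambda)\cap\{\sigma^-=j\}\big).
\]
Since $\omega\le C\log^2\beta$, it remains to prove that
\begin{equation}\label{eq:Y2}
  \E Y^2\le C\beta\omega .
\end{equation}

\textbf{Nearby terms.}  We have
$|Y_h|\le C\omega\big(|\psi(\omega y)|+|\psi'(\omega y)|\big)$, so
$\E Y_h^2\le C\omega$ by \eqref{eq:total}.  Hence the pairs $h,h'$
whose edges share a vertex contribute at most $C\beta\omega$ to
$\E Y^2$.

\textbf{Distant terms.}  For any other pair, integration by parts
gives
\[
  \E[Y_hY_{h'}]=-\int d\nu_h\int\psi(\omega y)\,F(y)\,dy,\qquad
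  F=\mathcal J\,\chi(\rho_B/T)\,\chi(y/r)\,\partial_yY_{h'} .
\]
The flow of $\xi_h$ does not change the data at the two vertices
belonging to $h'$.  In particular, it does not see the rapid
oscillation of $\varphi_{h'}$.  Along a trajectory we therefore have
\[
  Y_{h'}=(\alpha_1+\alpha_2\dv\xi_{h'})\,\chi(\rho_{B'}/T)
  +\alpha_2\,\chi'(\rho_{B'}/T)\,\xi_{h'}\rho_{B'}/T,
\]
with constants $|\alpha_1|\le C\omega$ and $|\alpha_2|\le C$.

Let $y_*$ be a point of the support of $F$.  At this point
$\rho_B,\rho_{B'}\le2T$.  By Lemma~\ref{lem:analytic}, the functions
\[
  \mathcal J,\qquad \rho_B/T,\qquad \rho_{B'}/T,\qquad
  \dv\xi_{h'}/T,\qquad \xi_{h'}\rho_{B'}/T^2
\]
are holomorphic and bounded by $C$ for $|y-y_*|\le2r$.  Replace each
$\chi$ in $F$ by its Taylor polynomial of degree $m+2$ at the value
its argument takes at $y_*$.  This does not change $F^{(m)}(y_*)$.  By
\eqref{eq:cutoff}, the resulting holomorphic function is bounded by
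$\omega^2e^{Cm}$ for $|y-y_*|\le r$.  Cauchy's inequality gives
\[
  |F^{(m)}|\le\omega^2\,(C_1m/r)^m ,
\]
where $C_1$ does not depend on $C_0$.  The function $\psi(\omega y)$
contains only frequencies of size at least $\omega$.  Therefore, by
\eqref{eq:total},
\[
  |\E[Y_hY_{h'}]|\le C\omega^2\,(C_1/C_0)^m .
\]
With $C_0\ge eC_1$ this is at most $C\omega^2\beta^{-2}$.  The distant
pairs thus contribute at most $C\omega^2$, which proves
\eqref{eq:Y2}.\qed

\section{Reaching the walls}

In this section we prove Theorem~\ref{thm:reach} and deduce
Theorem~\ref{thm:main}.  A family of random variables $X$ is called
\emph{tight} if $\mu(|X|>K)\to0$ as $K\to\infty$, uniformly in the
graph, in $s$, and in the place on the graph.

\subsection{Local non-degeneracy}

Let $F$ be a rational function which is holomorphic in the unit
polydisc, with $|F|\le C$ and $|F(0)|\ge c$.  By Jensen's inequality,
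the mean of $\log|F|$ over the torus is at least $\log c$.  Hence
$1/F$ is tight.

We apply this to the discriminant $\Delta_D$ of the quadratic
polynomial $z_s\mapsto\det(1-Z_DS_D)$, where $D\ni s$ has bounded
size.  When all other $z_e$ vanish, the polynomial is $1-z_s^2/9$, so
$\Delta_D(0)=4/9$.  Thus $1/\Delta_D$ is tight.  This remains true if
some of the variables are set to zero.

\begin{lemma}\label{lem:N}
  \begin{enumerate}
  \item Suppose that at a regular point $\|a_D\|\le K\|a_s\|$ and
    $a_s\ne0$.  Suppose also that for every $b=P_Db$ with $a^Tb=0$
    there is $g$ with $Mg=b$ and $\|g_D\|\le K\|b\|$.  Then
    $N_D\le C(K)$.
  \item For $D=B_h\cup\{s\}$, the variable $N_D$ is tight.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Any vector supported on $D$ is, with bounded coefficients, the sum
  of a multiple of $\bar q$ and a vector $b$ as in (1).  So (1)
  follows from \eqref{eq:GM}.

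  Let $1,\zeta_2,\dots,\zeta_{12}$ be the eigenvalues of the unitary
  matrix $Z_DS_D$.  Computing the derivative of $\det(1-Z_DS_D)$ in
  $\kappa_s$ in two ways, we get
  \[
    |\Delta_D|^{1/2}=\frac{\|a_s\|^2}{\|a_D\|^2}\prod_{k\ge2}|1-\zeta_k| .
  \]
  All the factors are bounded above, so their reciprocals are tight.
  The numbers $|1-\zeta_k|$ are the non-zero singular values of $M_D$,
  whose range is $\{b: a^Tb=0\}$.  Now (2) follows from (1).
\end{proof}

Put $t_h=p_h/f(v)$ for $h=(v,e)$.  The next lemma needs some care,
because the solution may be exponentially smaller at $v$ than on $s$.

\begin{lemma}\label{lem:t}
  If $v$ is not an end of $s$, then $t_h$ and $1/t_h$ are tight.  For
  remote $h$, the ratios of $A_0$ to $|A_1-A_2|$, to $|A_3-A_4|$ and
  to $|A_1+A_2-A_3-A_4|$ are tight.
\end{lemma}

\begin{proof}
  Let $a_1,a_2,a_3$ be the components of $a$ at $v$.  The value and
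  the slopes at $v$ are linear forms $l(a)=\sum l_ia_i$ with all
  $l_i\ne0$.  For the first claim it suffices to show that $a_j/l(a)$
  is tight for such a form.

  For this proof let $B$ be the set of the three edges at $v$, with
  variables $z\in\C^3$.  Condition on the phases outside
  $D=B\cup\{s\}$, and write $S_D$ in blocks as
  \[
    S_D=\begin{pmatrix}R&Q\\Q^T&H\end{pmatrix}.
  \]
  The rows of $Q$ belonging to the half-edges at $v$ vanish.  The
  vector $x=a_s$ is an eigenvector of
  \[
    U(z)=J\big(H+Q^TK(z)Q\big),\qquad K(z)=(1-Z_BR)^{-1}Z_B,
  \]
  and $a_B=K(z)Qx$.  By the remark on discriminants, outside an event
  of small probability the eigenvalues of $U(0)$ are at least some
  $\gamma>0$ apart.  Let $x_\pm(0)$ be its unit eigenvectors and
  $b^\pm=Qx_\pm(0)$.  Almost surely $b^\pm\ne0$, since otherwise one
  of the two solutions would vanish on $B$ for all $\kappa_B$.

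  Let $|z|\le\delta$, with $\delta=\delta(\gamma)$ small.  The
  eigenvectors of $U(z)$ can be written as
  $x_\pm(z)=x_\pm(0)+c_\pm x_\mp(0)$, and the eigenvalue equation
  gives $|c_\pm|\le C(\gamma)\,\delta\,\|Qx_\pm(z)\|$.  Hence
  $Qx_\pm(z)=b^\pm+O_\gamma(\delta\|b^\pm\|)$, and for the two
  eigenvectors
  \[
    a_i=z_ib_i^\pm+O_\gamma(\delta^2\|b^\pm\|).
  \]
  Here $b_i^\pm$ is the component at the far end of the $i$-th edge.
  There is a ball of radius $c\delta$ in $\{|z|\le\delta\}$ on which
  $|\sum l_iz_ib_i^\pm|\ge c\delta\|b^\pm\|$ for both signs.  On this
  ball, both values $w_\pm$ of $a_j/l(a)$ are bounded by a constant.

  Write $a_j=\alpha\cdot x$ and $l(a)=\alpha'\cdot x$, and substitute
  $x=(\alpha-w\alpha')^\perp$ into $\det(x,Ux)=0$.  After clearing
  denominators we obtain an equation $c_2w^2+c_1w+c_0=0$ with roots
  $w_\pm$, where the $c_i$ are polynomials in $z$ of bounded degree.
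  On our ball, $c_2\ne0$ and $|c_0|,|c_1|\le C|c_2|$.  All norms on
  polynomials of bounded degree are equivalent, so on the unit torus
  $|c_0|,|c_1|\le C(\gamma)\max|c_2|$.  By compactness,
  $\max|c_2|/|c_2|$ is tight on the torus.  Hence so are $w_\pm$.

  For the second claim, restrict to the event that $|t|^{\pm1}\le K$
  on all half-edges at $u$, at $v$ and at the far end of $e_1$.  An
  edge move centered at $e_1$ changes $A_1$ and no other amplitude.
  By Lemma~\ref{lem:vertex}(3), changing $A_1$ by $3\gamma A_0$ moves
  the phases by at most $C(K)\gamma$, if $\gamma$ is small.  By
  Lemma~\ref{lem:thin}, the part of this event where $|A_1-A_2|$ or
  $|A_1+A_2-A_3-A_4|$ is less than $\gamma A_0$ has measure at most
  $C(K)\gamma$.  For $|A_3-A_4|$ we use $e_3$.
\end{proof}

\subsection{Transmission around an edge}

For an edge $e$, let $\tau_e$ be the modulus of the off-diagonal entry
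of the $2\times2$ matrix $S_{\{e\}}$.  It is the amplitude of
transmission from one end of $e$ to the other through the rest of the
graph, and it vanishes for a bridge.  We say that a remote half-edge
$h$ is \emph{$K$-typical} at a generic point if
\begin{enumerate}
\item[(T1)] $1/K\le|t|\le K$ on the six half-edges at $u$ and $v$;
\item[(T2)] $A_3+A_4-A_1-A_2\ge A_0/K$ and $|A_3-A_4|\ge A_0/K$;
\item[(T3)] $N_D\le K$;
\item[(T4)] $\tau_{e_0}\ge1/K$.
\end{enumerate}
The following lemma is where the cycles of the graph are used.

\begin{lemma}\label{lem:many}
  For every $\eps>0$ there are $K$ and $c$ such that, for large
  $\beta$, with probability at least $1-\eps$ there are at least
  $c\beta$ half-edges which are $K$-typical.
\end{lemma}

\begin{proof}
  Let $h=(v,e)$ with $e\ne s$.  Almost surely there is a second value
  of $\kappa_e$ at which a solution exists, all other phases being
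  fixed.  Let $a^h$ be this real solution, normalized to have the same
  amplitude on $e$ as $a$.  The vectors $a_e$ and $a^h_e$ are
  orthogonal eigenvectors of $JS_{\{e\}}$.  So, for a suitable sign of
  $a^h$,
  \[
    a^h_h=e^{i\theta_e}a_h,\qquad a^h_{\bar h}=-e^{i\theta_e}a_{\bar h},
    \qquad |\theta_e|<\pi/2,
  \]
  and then $a^{\bar h}=-a^h$.  Applying $S_{\{e\}}$ to
  $e^{i\theta_e}a_e+a_e^h$ shows that $\tau_e=|\sin\theta_e|$.

  Define the real number $\lambda_h=a_s^*a_s^h/\|a_s\|^2$, so that
  $\lambda_{\bar h}=-\lambda_h$.  The measure $\mu_e$ is invariant
  under the exchange of the two values of $\kappa_e$.  Therefore
  \[
    \E\lambda_h^2\le\int\frac{\|a^h_s\|^2}{\|a_s\|^2}\,d\mu_s
    =\int\frac{\|a^h_s\|^2}{\|a^h_e\|^2}\,d\mu_e
    =\int\frac{A_s^2}{A_e^2}\,d\mu_e=1 .
  \]

  The vector $Ma^h/(2\cos\theta_e)$ equals $-\bar a_h$ at $h$, equals
  $\bar a_{\bar h}$ at $\bar h$, and vanishes elsewhere.  Let $v$ be a
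  vertex which is not an end of $s$, and let $a^v$ be the restriction
  of $a$ to the three half-edges at $v$.  The sum of the three vectors
  above is $Ma^v$.  Hence $\sum_ha^h/(2\cos\theta_e)-a^v$ is a
  multiple of $a$.  We compute the factor first on $s$, and then from
  the value at $v$.  This gives
  \begin{equation}\label{eq:foster}
    \sum_{h=(v,e)}\frac{\lambda_h}{\cos\theta_e}
    =1-\sum_{h=(v,e)}t_h\tan\theta_e .
  \end{equation}

  Set $\lambda_h=0$ on the halves of $s$, and let
  $X_v=\sum_{h=(v,e)}\lambda_h$.  Then $\sum_vX_v=0$.  With
  probability at least $1-\eps/2$ we have $\sum_vX_v^2\le C\beta/\eps$.
  In that case, by the Cauchy--Schwarz inequality, at least
  $c_1\eps\beta$ vertices have $X_v<1/2$.

  Let $\eps'$ be a small multiple of $\eps^2$.  Choose $K_1$ so that
  the bounds $|t_h|,|\lambda_h|\le K_1$ fail at a given vertex with
  probability at most $\eps'$.  If these bounds hold and $X_v<1/2$,
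  then \eqref{eq:foster} shows that $\tau_e\ge c/K_1$ for some edge at
  $v$.  By Lemmas~\ref{lem:N} and~\ref{lem:t} we can choose
  $K\ge K_1/c$ so that, with probability at least $1-\eps'$, one of
  the two halves of a given remote edge satisfies (T1)--(T3).  By
  Markov's inequality, with probability at least $1-\eps/2$ these
  failures affect at most $c_1\eps\beta/2$ vertices.
\end{proof}

\subsection{A model graph}

Suppose $h$ satisfies (T1) and (T2).  By Lemma~\ref{lem:vertex},
\[
  |A_3-A_4|<A_0<A_1+A_2<A_3+A_4 .
\]
So there is an edge move which raises $A_0$ to $A_1+A_2$ and leaves
the value $0$ and the slopes $(A_0,-A_1,-A_2)$ at $v$.  We call its
result a \emph{wall point} of the original point.  A regular wall
point lies in $W_h(\Lambda)$ for some $\Lambda=\Lambda(K)$.  On a
tree, such a point would never be regular.  We now show that (T4)
removes this obstruction.

The matrix $S_B$ is the direct sum of the two blocks at $u$ and $v$
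and a symmetric unitary $4\times4$ matrix $R$.  We regard $M_B$ as the
matrix of a \emph{model graph}, in which $e_1,\dots,e_4$ end at one
vertex with scattering matrix $R$.  The components of a real solution
at this vertex form its \emph{outer part}.  It belongs to the
four-dimensional real space $L=\{x\in\C^4:Rx=\bar x\}$.  For $x\in L$
close to the outer part of the given solution, the construction above
with $A_i=|x_i|$ gives phases $w(x)$ and a solution $f_x$.  By
Lemma~\ref{lem:vertex}(3), they can be chosen analytic in $x$.

\begin{lemma}\label{lem:model}
  Let $R$ be any symmetric unitary matrix.  Suppose that at some
  phases the model graph has a one-dimensional space of solutions, and
  that {\rm(T1)}, {\rm(T2)} and {\rm(T4)} hold.  Then there are
  $x\in L$, arbitrarily close to the outer part of the solution, for
  which the space of solutions at $w(x)$ is one-dimensional.
\end{lemma}

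\begin{proof}
  Suppose not.  Then the dimension is constant and at least two on an
  open set $\cU$ of such $x$.  The solution $f=f_x$ has $f(u)\ne0$.
  Its slope on $e_0$ at $u$ is non-zero, because $A_3\ne A_4$.  By
  \eqref{eq:phase}, $\kappa_0\notin\frac\pi2\Z$.

  A \emph{partial solution} is a real function satisfying all the
  conditions except those at $v$.  It has three values $g_i$ and three
  slopes $g_i'$ at $v$, where $i=0,1,2$.  Conservation of the
  Wronskian gives
  \begin{equation}\label{eq:wr}
    \textstyle\sum_i(g_ik_i'-g_i'k_i)=0
  \end{equation}
  for any two partial solutions $g,k$.  We write
  $\langle g,k\rangle\in\R^5$ for the vector of their products on the
  five edges.  We will use three observations.
  \begin{enumerate}
  \item[(a)] If $g$ and $k$ are non-zero on $e_0$ and
    $\langle g,k\rangle=0$, then $g_0\ne0$ and $g_0'\ne0$.  Indeed,
    Lemma~\ref{lem:vertex}(2) shows that $g$ has zero value or zero
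    slopes at $u$, and $\kappa_0\notin\frac\pi2\Z$.
  \item[(b)] The derivative of $f_x$ along a vector in $\ker dw$ is a
    solution which vanishes at $v$ and has this vector as its outer
    part.  Solutions vanishing at $v$ form a space of dimension at
    most three, so $dw\ne0$.
  \item[(c)] Let $g$ be a solution at $w(x)$ depending smoothly on
    $x$.  For every solution $k$, the vector $\langle g,k\rangle$ is
    orthogonal to the range of $dw$.  This follows by differentiating
    $M_Bg=0$ and multiplying by $k^T$.  If the data of $g$ at $v$ do
    not depend on $x$, the same holds for every partial solution $k$,
    since $M_Bk$ is supported at $v$.
  \end{enumerate}

  \textbf{Step 1.}  \emph{After shrinking $\cU$, no non-zero solution
    vanishes on $e_0,e_1,e_2$.}  Suppose there is one for every
  $x\in\cU$.  It vanishes at $u$, so its outer part determines
  $\kappa_3$ and $\kappa_4$ modulo $\pi$.  This outer part lies in
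  $L\cap\{x_1=x_2=0\}$.  If that space had dimension two, $R$ would be
  block-diagonal and $\tau_{e_0}$ would vanish.  So it is a line, and
  $\kappa_3,\kappa_4$ are locally constant.

  The component $a_{\bar h}$ of $f_x$ is then real-linear in $x$, and
  $|a_{\bar h}|=|x_1|+|x_2|$.  Each direction in $L$ defines a partial
  solution $g$.  Differentiating the last identity twice, and applying
  \eqref{eq:wr} to $g$ and $f$, we get
  \[
    \frac{g_0^2}{A_0}=\frac{g_1^2}{A_1}+\frac{g_2^2}{A_2},\qquad
    A_0g_0=A_1g_1+A_2g_2 .
  \]
  Since $A_0=A_1+A_2$, the second equation gives
  $|g_0|\le\max(|g_1|,|g_2|)$.  The first then forces $g_0=g_1=g_2=0$.
  Thus the arguments of $a_{\bar h}$, $x_1$ and $x_2$ are stationary.
  This means $dw=0$, contrary to (b).

  \textbf{Step 2.}  \emph{The map $dw$ has rank two, and the solutions
    vanishing at $v$ realize all slopes with sum zero.}  Let $g$ be a
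  real solution independent of $f$.  We claim that
  $\langle f,f\rangle$, $\langle f,g\rangle$ and $\langle g,g\rangle$
  are linearly independent.  A relation among them is a binary
  quadratic form, which cannot be semidefinite.  So it factors, giving
  a basis $k,\tilde k$ of the span of $f$ and $g$ with
  $\langle k,\tilde k\rangle=0$.

  If both are non-zero on $e_0$, then Lemma~\ref{lem:vertex}(2) at $v$
  contradicts (a).  Suppose instead that $k$ vanishes on $e_0$.  At
  one of the vertices $u,v$ it has zero value and non-zero slopes, so
  $\tilde k$ has zero slopes there.  Then $f$ has zero slope at one
  end of $e_0$, which is false.  This proves the claim.

  By (c), the rank of $dw$ is at most two.  By (b) and Step~1, its
  kernel has dimension at most two.  Both assertions follow.

  \textbf{Step 3.}  \emph{Every partial solution vanishes at $v$.}  By
  Step~2 and \eqref{eq:wr}, the three values of a partial solution $k$
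  are equal.  Suppose they are non-zero.  Subtracting a solution, we
  may assume that $k_0'=k_1'=0$.  Let $g$ be the solution with value
  $0$ and slopes $(1,-1,0)$ at $v$.  Then $\langle g,k\rangle$
  vanishes on $e_0,e_1,e_2$, but by (a) it is not zero.  On the other
  hand, the products of the solutions vanishing at $v$ span $\R^3$
  when restricted to $e_0,e_1,e_2$.  By (c), we have found four
  independent vectors orthogonal to the range of $dw$.  This
  contradicts Step~2.

  \textbf{Step 4.}  Partial solutions are determined by $4+3$
  parameters subject to four linear equations, so they form a space of
  dimension at least three.  By Steps~1 and~3 they realize all slopes
  at $v$.  In particular, one of them vanishes on $e_1$ and $e_2$ but
  not on $e_0$.  This property depends only on $(\kappa_3,\kappa_4)$.
  It implies that $\tau_{e_0}=0$ for all $\kappa_1,\kappa_2$ at which
  $\tau_{e_0}$ is defined.

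  By (c) and the spanning property in Step~3, the range of $dw$
  contains no non-zero vector supported on $e_0,e_1,e_2$.  So
  $(\kappa_3,\kappa_4)$ fills an open set as $x$ varies in $\cU$.  The
  off-diagonal entry of $S_{\{e_0\}}$ is a rational function, and
  therefore it vanishes identically.  This contradicts (T4).
\end{proof}

Compactness makes this uniform in the graph.

\begin{lemma}\label{lem:goodwall}
  For every $K$ and $\eps>0$ there is $K'$ with the following
  property.  The probability that a given $h$ is $K$-typical, but that
  no wall point lies in $\Omega$ and has $N_D\le K'$, is at most
  $\eps$.
\end{lemma}

\begin{proof}
  The event $\cA$ in question is tame on each slice.  By
  Lemma~\ref{lem:thin} it suffices to show that, given $r>0$, for
  large $K'$ every point of $\cA$ can be joined to the complement of
  $\cA$ by a path moving $\kappa_B$ by at most $r$.  Suppose this
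  fails for a sequence of graphs and points with $K'\to\infty$.

  Write $G_B=P_BGP_B$ and $\hat a=a_B/\|a_B\|$.  Applying
  \eqref{eq:GM} to vectors $g$ with $Mg$ supported on $B$, we get
  \begin{equation}\label{eq:GMB}
    G_BM_B=1-\hat a\,l^T,\qquad M_BG_B=1-l\,\hat a^T .
  \end{equation}
  Here $l^Tg$ depends only on the outer part of $g$, and
  $l^T\hat a=1$.  By (T3) we may pass to a subsequence along which
  $\kappa_B$, $R$, $\hat a$, $G_B$ and $l$ converge.  The identities
  \eqref{eq:GMB} persist, so the limiting model has a one-dimensional
  space of solutions.  It satisfies (T1) and (T2).  It also satisfies
  (T4), because $S_{\{e_0\}}$ is defined and continuous at the limit.

  Apply Lemma~\ref{lem:model} to the limit.  Let $M_B+\Delta$ be the
  matrix at $w(x)$, and let $a'$ be the vector of $f_x$, which spans
  its kernel.  If $x$ is close enough to the outer part of $\hat a$,
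  then $l^Ta'\ne0$.  We claim that $1+G_B\Delta$ is invertible.  By
  \eqref{eq:GMB},
  \begin{equation}\label{eq:aprime}
    (1+G_B\Delta)a'=(l^Ta')\,\hat a .
  \end{equation}
  Suppose that $(1+G_B\Delta)g=0$.  Since $G_B$ and $\Delta$ are
  symmetric, \eqref{eq:aprime} gives
  \[
    (l^Ta')\,\hat a^T\Delta g=a'^T\Delta(1+G_B\Delta)g=0 .
  \]
  By \eqref{eq:GMB}, $M_Bg=-M_BG_B\Delta g=-\Delta g$.  So $g$ is a
  multiple of $a'$, and \eqref{eq:aprime} shows that $g=0$.

  Return to the graphs of the sequence, and choose points of their
  spaces $L$ converging to $x$.  Move the outer part along a segment
  to the chosen point, keeping $A_0$ fixed.  Continue the data at $u$
  and $v$ by Lemma~\ref{lem:vertex}(3), and the phases by
  \eqref{eq:phase}.  This is a path in the slice, with $\kappa_s$
  fixed.  It moves $\kappa_B$ by at most $r$ if $x$ was chosen close
  enough.

  Consider the wall point of its endpoint, with matrix $M'$ and
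  solution $a'$.  Let $q$ be the vector belonging to the initial
  point.  By the claim and the resolvent identity,
  $G'=(M'-2\bar qq^*)^{-1}$ exists, and $P_DG'P_D$ is bounded along
  the sequence.  Hence the wall point is regular, and
  $a'=-2(q^*a')G'\bar q$.  Also $M'G'b=b$ whenever $a'^Tb=0$, as we
  see by multiplying $(M'-2\bar qq^*)G'b=b$ by $a'^T$.  By
  Lemma~\ref{lem:N}(1), $N_D$ is bounded at these wall points.  So the
  endpoint eventually lies outside $\cA$, a contradiction.
\end{proof}

\subsection{From $N_D$ to $\rho_B$}

The walls have measure zero, so an average bound on $\rho_B$ would be
of no use.  We need a bound that holds throughout a slice.

\begin{lemma}\label{lem:wegner}
  There is a function $\Xi_h\ge0$ of the phases outside $D$ such that
  $\E\,\Xi_h\le C\log\beta$ and
  \[
    \rho_B\le(1+N_D^2)\,\Xi_h
  \]
  at every point of $\Omega$ in almost every slice.
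\end{lemma}

\begin{proof}
  Let $\zeta=t+i\eta$ with $\eta\ge0$, and let $O$ be the complement
  of $D$.  Denote by $\mathcal E(\zeta)$ the map which extends $g_D$
  to the vector $g$ satisfying $g_O=e^{i\zeta}Z_O(Sg)_O$.  Put
  $X(\zeta)=e^{i\zeta}P_DS\mathcal E(\zeta)$.  From $\|Sg\|=\|g\|$ we
  get
  \begin{equation}\label{eq:flux}
    1-X^*X=(1-e^{-2\eta})\,\mathcal E^*\mathcal E .
  \end{equation}
  So $X$ is a holomorphic strict contraction in the upper half-plane,
  unitary on the real line.  A real shift of $\zeta$ amounts to a
  shift of all the outer phases, together with multiplication of $X$
  by a number of modulus one.

  Put $R_\eta=(Z_{*,D}^{-1}-X(i\eta))^{-1}$, so that $\|R_0\|=N_D$ and
  $G_\eta P_D=e^{-\eta}\mathcal E(i\eta)R_\eta$.  With $X=X(i\eta)$,
  define
  \[
    \Psi_\eta=(1-XX^*)^{-1/2}\big(X(0)-X\big).
  \]
  For a strict contraction $V$, the matrix
  $-V^*+(1-V^*V)^{1/2}(1-V)^{-1}(1-VV^*)^{1/2}$ is unitary; it is a
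  boundary value of the characteristic function of $V^*$
  \cite[Chapter~VI]{SF}.  Taking $V=Z_{*,D}X$, we find
  $\|(1-X^*X)^{1/2}R_\eta(1-XX^*)^{1/2}\|\le2$.  Now use
  \eqref{eq:flux} and the identity $R_\eta=R_0+R_\eta(X-X(0))R_0$ to
  obtain
  \begin{equation}\label{eq:mid}
    (e^{2\eta}-1)\,\|G_\eta P_D\|^2\le N_D^2\,(1+2\|\Psi_\eta\|)^2 .
  \end{equation}

  We claim that $\E\|\Psi_\eta\|^2_{\rm HS}\le C$.  For unitary $U$
  let
  \[
    \cP(X,U)=(U-X)^{-1}(1-XX^*)(U^*-X^*)^{-1}
    =(1-U^*X)^{-1}+(1-X^*U)^{-1}-1 .
  \]
  Then $\Psi_\eta^*\Psi_\eta=\cP(X(i\eta),X(0))^{-1}$, and
  $\cP(X(\zeta),U)$ is a positive harmonic matrix function of $\zeta$.
  Shift invariance and Harnack's inequality give
  \begin{align*}
    \E\|\Psi_\eta\|_{\rm HS}^2
    &=\frac1{2\eta}\int_{-\eta}^\eta
      \E\tr\cP\big(X(t+i\eta),X(t)\big)^{-1}dt\\
    &\le C\,\E\int_\R\tr\cP\big(X(i\eta),X(t)\big)^{-1}
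      \frac{\eta\,dt}{\pi(t^2+\eta^2)} .
  \end{align*}
  The Poisson average of $(X(t)-X)(X(t)-X)^*$ equals $1-XX^*$.  Hence
  the last integral equals the size of the matrix, which is $12$.
  This proves the claim.

  By \eqref{eq:mid}, the range $1/\beta\le\eta\le1$ contributes to
  $\rho_B$ at most $N_D^2$ times a function of the outer phases with
  mean $O(\log\beta)$.  The range $\eta\ge1$ contributes $O(1)$, since
  $\|G_\eta\|\le(e^\eta-1)^{-1}$.  For $\eta\le1/\beta$ we use the
  identity $G_\eta=G-(e^\eta-1)G_\eta Z_*^{-1}G$, which gives
  \[
    \|G_\eta P_D\|\le2\|GP_D\|\le2N_D\|\mathcal E(0)\| .
  \]
  Letting $\eta\to0$ in \eqref{eq:flux}, we see that
  $\|\mathcal E(t)\|_{\rm HS}^2=\frac d{dt}\arg\det X(t)$.  The
  determinant is a Blaschke product in $e^{i\zeta}$ of degree at most
  $2|E|$.  By shift invariance,
  $\E\|\mathcal E(0)\|_{\rm HS}^2\le2|E|\le6\beta$.  So the last range
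  contributes at most $N_D^2$ times a function with bounded mean.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:reach} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:reach}]
  Call $h$ \emph{good} at a point if it is $K$-typical, some wall
  point has $N_D\le K'$, and $\Xi_h\le K'\log\beta$.  Choose $K$ by
  Lemma~\ref{lem:many}.  Then choose $K'$ by Lemmas~\ref{lem:goodwall}
  and~\ref{lem:wegner} and Markov's inequality, so that with
  probability at least $1-\eps$ there are at least $c\beta$ good
  half-edges.  It follows that
  \begin{equation}\label{eq:good}
    \mu(\sigma\in I)\le\eps+\frac1{c\beta}\sum_h
    \mu(h\text{ is good},\ \sigma\in I).
  \end{equation}
  By Lemma~\ref{lem:wegner}, the wall points in question belong to
  $W_h^*(\Lambda)$ for a suitable $\Lambda$.

  Passing to a wall point changes the surplus by a bounded amount.  To
  see this, take all lengths in $(0,2\pi]$.  Outside $B$ the lengths
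  and the zeros do not change, and each edge of $B$ carries at most
  two interior zeros.  Dirichlet conditions at the at most six ends of
  the edges of $B$ decouple these edges and shift the eigenvalue
  counting function by at most six.  Each decoupled edge has at most
  two eigenvalues in $[0,1]$.  So the number of the eigenvalue $1$
  also changes by a bounded amount.

  Now fix a slice.  Let $W$ be the set of its points which lie in
  $W_h^*(\Lambda)$ and have $N_D\le K'$ and $\dist(\sigma^-,I)\le C$.
  Each point counted in the $h$-th term of \eqref{eq:good} is obtained
  from a point of $W$ by an edge move leading to data which satisfy
  (T1).  Up to a bounded number of choices, such a move is determined
  by the point of $W$ and by the new ratio $A_0/A_1$, which is
  bounded.

  By \eqref{eq:deriv}, the normalized data at $u$ and $v$ have bounded
  gradients in $\kappa_B$ at the points of $W$.  By
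  Lemma~\ref{lem:vertex}(3) and \eqref{eq:phase}, the new phases
  therefore have bounded derivatives with respect to the point of $W$
  and the ratio.  The area formula bounds their volume by $C$ times
  the area of $W$.  Finally, on the slice the measure $\nu_h$ is a
  constant multiple of area divided by $|\nabla y|$, and
  $|\nabla y|\le C$ on $W$.  Integrating over the slices completes the
  proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  At most $(2C+1)|I|$ integers lie within distance $C$ of $I$.  So
  Theorems~\ref{thm:spread} and~\ref{thm:reach} give \eqref{eq:main}
  for every $\mu_s$ and $\beta\ge\beta_0(\eps)$.  Smaller $\beta$ are
  covered by increasing $C(\eps)$.  Averaging over $s$ gives
  \eqref{eq:main} for $\PP$.

  Take $\eps=1/4$.  If $c$ is small and $\beta$ is large,
  \eqref{eq:main} shows that $|\sigma-\beta/2|\ge c\sqrt\beta/\log\beta$
  with probability at least $1/2$.  This implies \eqref{eq:var}.
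\end{proof}

\section{Connection to stability of eigenvalues and partitions}

By \cite[Theorem~1]{BW}, the Hessian of a generic eigenvalue with
respect to the fluxes is non-degenerate at zero field and has
$\sigma_n$ negative eigenvalues.  Its signature is therefore
$\beta-2\sigma_n$.  For large $n$ the zeros break all cycles.  By
\cite[Corollary~1]{BW}, the nodal partition is then a critical point
of the energy on equipartitions, with Morse index $\beta-\sigma_n$.
Theorem~\ref{thm:main} thus has the following consequence.

\begin{corollary}
  For every $\eps>0$ there are $c>0$ and $\beta_0$ with the following
  property.  On any graph as in Theorem~\ref{thm:main} with
  $\beta\ge\beta_0$, there is a set of indices $n$ of density at least
  $1-\eps$ for which the signature of the magnetic Hessian is at least
  $2c\sqrt\beta/\log\beta$ in absolute value.  For these $n$, the
  Morse index of the nodal partition differs from $\beta/2$ by at
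  least $c\sqrt\beta/\log\beta$.
\end{corollary}

In particular, on no sequence of simple trivalent graphs does the
index of the magnetic Hessian have the logarithmic fluctuations of a
Gaussian matrix, however well connected the graphs may be.

We end with two comments on the scope of the result.  First, the power
of $\beta$ in \eqref{eq:var} cannot be improved.  If a trivalent graph
consists of blocks of bounded size joined by bridges, its surplus is a
sum of bounded local surpluses, each of which is symmetric
conditionally on the others \cite{ABB1}.  These are uncorrelated, so
$\Var(\sigma)\le C\beta$.  One of the two logarithms we lose comes
from Lemma~\ref{lem:wegner}, and the other from summing over all pairs
of walls in \eqref{eq:Y2}.

Second, we have used trivalence in an essential way.  At a trivalent
vertex the admissible amplitudes are described by the triangle
inequalities, so an edge move can reach a wall, and crossing the wall
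changes the surplus.  At a vertex of degree four, two zeros may arrive
as two others leave.  An extension to higher degrees would need a
substitute for Lemmas~\ref{lem:vertex} and~\ref{lem:model}.

\end{document}
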